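\documentclass[12pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\rev}[1]{\overline{#1}}

\title{Switch Markov Chains for Hamiltonian Cycles:\\ Irreducibility Thresholds and Rapid Mixing\\ in Dirac Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the $k$-switch Markov chain on the Hamiltonian cycles of an $n$-vertex graph, in which a step replaces at most $k$ edges. We show that, for an absolute constant $c$, the $3$-switch chain is irreducible at minimum degree $n/2+c$ and the $2$-switch chain is irreducible at minimum degree $2n/3+c$. Both bounds are best possible up to the value of $c$, and they answer two questions of Kleer, Patel and Stroh. We also prove that these chains are rapidly mixing, and that the $4$-switch chain is rapidly mixing on every graph of minimum degree at least $n/2$. This answers a question of Dyer, Frieze and Jerrum. The proof also gives a fully polynomial randomised approximation scheme for counting Hamiltonian cycles in all such graphs.
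\end{abstract}

\section{Introduction}
This paper is about random walks on the Hamiltonian cycles of a dense graph. Let $G$ be a graph on $n\ge3$ vertices with minimum degree $\delta(G)$, and let $\cH_G$ be the set of its Hamiltonian cycles. We call $G$ a \emph{Dirac graph} if $\delta(G)\ge n/2$. Such a graph is Hamiltonian \cite{Dirac}, whereas Hamiltonicity is NP-complete under the condition $\delta(G)\ge(\frac12-\varepsilon)n$ for any fixed $\varepsilon>0$ \cite{DHK}.

For fixed $\varepsilon>0$ and $\delta(G)\ge(\frac12+\varepsilon)n$, Dyer, Frieze and Jerrum \cite{DFJ} gave an almost uniform sampler for $\cH_G$ and a fully polynomial randomised approximation scheme (FPRAS) for $|\cH_G|$. Their sampler draws $2$-factors until a connected one appears. They asked for a rapidly mixing random walk on the Hamiltonian cycles themselves, possibly with near-Hamiltonian cycles as extra states. A further question, recorded in the survey of K\"uhn and Osthus \cite{KO}, is whether there is an FPRAS for all Dirac graphs.

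Kleer, Patel and Stroh \cite{KPS} proposed switch chains as candidates for such a walk. Two cycles $H,H'$ on the same vertex set differ by a \emph{$k$-switch} if $|E(H)\setminus E(H')|\le k$. In a step of the \emph{$k$-switch Markov chain} from $H\in\cH_G$, we choose $\ell\in\{1,\dots,k\}$ uniformly, and then a uniform set $L$ of $2\ell$ edges of $G$. We move to $H\triangle L$ if this is a Hamiltonian cycle, and stay at $H$ otherwise. The chain is symmetric, so the issues are whether it is irreducible and how quickly it mixes.

The main theorem of \cite{KPS} gives irreducibility for $k=10$ and $\delta(G)\ge n/2+7$, in a strong form recalled in Section~\ref{sec:prelim}. The same paper shows that $k=2$ can fail when $\delta(G)\ge2n/3-1$. It asks for the smallest $k$ that works at minimum degree $n/2$ plus a constant, and for the smallest $\gamma$ such that $k=2$ works at minimum degree $\gamma n$ plus a constant. Kazazi \cite{Kazazi} recently proved that $k=4$ works for all Dirac graphs, which left $3$ and $4$ as the possible answers to the first question.

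\subsection{Our contributions}
Let $c=10^5$. We prove the following.
\begin{enumerate}[(i)]
\item Graphs with $\delta(G)\ge n/2+c$ are strongly $3$-switch irreducible.
\item Graphs with $\delta(G)\ge 2n/3+c$ are strongly $2$-switch irreducible.
\item The $k$-switch chain is rapidly mixing on every class of Dirac graphs that is strongly $k$-switch irreducible. Hence it is rapidly mixing in cases (i) and (ii), and on all Dirac graphs for every fixed $k\ge4$.
\item There is an FPRAS for the number of Hamiltonian cycles in a Dirac graph.
\end{enumerate}
By (i) and (ii), the answers to the two questions of \cite{KPS} are $k=3$ and $\gamma=2/3$. Item (iii) answers the question of Dyer, Frieze and Jerrum, without extra states and at the exact Dirac threshold. Item (iv) answers the question in \cite{KO}.

For (i) and (ii), we show that switches of the given size can simulate the removal of a few vertices from a cycle, and the exchange of one short connecting path for another. The removed vertices then serve as a reservoir with which any bounded switch can be carried out. For (iii), we extend a cut of $\cH_G$ to the set of all cycle covers of $G$ by repeated majority votes. Cycle covers are known to expand, and we show that a polynomial fraction of the boundary of the extended cut lies close to the original cut.

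We have not been able to take $c=0$ in (i), and we have not tried to optimise $c$. Whether the $3$-switch chain is irreducible on every Dirac graph remains open. Example~\ref{ex:four} shows that minimum degree $n/2-1$ is not enough.

\subsection{Related work}
The closest irreducibility results are those of \cite{KPS} and \cite{Kazazi}. Kazazi's theorem holds under Ore's condition, and he credits the weak form of $4$-switch irreducibility to earlier computer-assisted work of Estereg and \c{C}am. We use his theorem only to obtain the value $4$ in (iii). Without it, our proofs give rapid mixing on all Dirac graphs for $k\ge10$. Takaoka \cite{Takaoka} studied $2$-switch irreducibility in structured graph classes.

For perfect matchings, Kang and Legrand-Duchesne \cite{KL} proved irreducibility and rapid mixing of the $3$-switch chain when $\delta(G)\ge n/2+2$, and of the $2$-switch chain when $\delta(G)\ge\lfloor2n/3\rfloor+1$. Items (i) and (ii) show that the same thresholds govern Hamiltonian cycles, where every intermediate state must also be connected.

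Rapid mixing of switch chains on $\cH_G$ was known for complete graphs, implicitly by Feder et al.\ \cite{Feder}, and for dense monotone graphs \cite{KPS}. Both proofs transfer expansion from $2$-factors to Hamiltonian cycles through an explicit map. We keep the idea of a transfer but do not construct such a map. Comparing the number of ways to merge a short cycle with the number of ways to split one off is an idea of \cite{DFJ}. Setting aside a reservoir of connecting vertices is familiar from the absorbing method \cite{RRS}, and the division of Dirac graphs into extremal and non-extremal ones is standard; see, e.g., \cite{KLS}.

\section{Preliminaries}\label{sec:prelim}
Let $G=(V,E)$ be a simple graph. We write $u\sim v$ if $uv\in E$, and $N(v)$ for the neighbourhood of $v$. For $X,Y\subseteq V$, we let $e(X,Y)$ be the number of ordered pairs $(x,y)\in X\times Y$ with $x\sim y$. For oriented paths $A$ and $B$, we write $AB$ for their concatenation and $\rev A$ for the reverse of $A$. When a concatenation is called a cycle, the edge from its last vertex to its first is included. Reversing a consecutive block of a cycle is a $2$-switch, provided the result is a cycle of $G$.

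\medskip\noindent\emph{Strong irreducibility.} Following \cite{KPS}, a class of graphs is \emph{strongly $k$-switch irreducible} if there is a function $\phi$ such that, for every $G$ in the class, any $H,H'\in\cH_G$ with $|E(H)\triangle E(H')|\le x$ are joined within $\cH_G$ by at most $\phi(x)$ successive $k$-switches.

A \emph{weak $2$-factor} of $G$ is a spanning $2$-regular multigraph made of edges of $G$. An edge may be taken twice, and then it forms a cycle of length two. The next proposition is essentially the argument of \cite{KPS}, and part (b) appears in \cite[Theorem 1.2(i)]{Kazazi}. A short proof is included in Appendix~\ref{app}.

\begin{proposition}\label{pr:ten}
Let $G$ be a Dirac graph.
\begin{enumerate}[(a)]
\item A weak $2$-factor with $j$ cycles can be turned into a Hamiltonian cycle by replacing at most $3(j-1)$ edges.
\item Any $H,H'\in\cH_G$ are joined by at most $|E(H)\setminus E(H')|$ successive $10$-switches.
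\end{enumerate}
\end{proposition}

\begin{theorem}[{Kazazi \cite[Theorem 1.2(ii)]{Kazazi}}]\label{thm:kaz}
If $G$ is a Dirac graph, then any $H,H'\in\cH_G$ are joined by at most $174|E(H)\setminus E(H')|$ successive $4$-switches.
\end{theorem}

\noindent\emph{Conductance and mixing.} All chains are taken to be lazy. The \emph{conductance} of a symmetric chain $P$ on a finite set $\mathcal X$ is
\[
\Phi=\min_{0<|\cS|\le|\mathcal X|/2}\ \frac1{|\cS|}\sum_{x\in\cS,\ y\notin\cS}P(x,y).
\]
From any initial state, the chain is within total variation distance $\varepsilon$ of uniform after $O(\Phi^{-2}\ln(|\mathcal X|/\varepsilon))$ steps \cite{SJ}. A chain on $\cH_G$ is \emph{rapidly mixing} if the number of steps needed is polynomial in $n$ and $\ln(1/\varepsilon)$. Since $|\cH_G|\le n!$, it is enough to prove $\Phi\ge n^{-O(1)}$.

\begin{theorem}[Jerrum and Sinclair \cite{JS}]\label{thm:js}
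Let $B$ be a bipartite graph with $n$ vertices in each class and minimum degree at least $n/2$. Let $\cN$ be the set of its matchings with $n$ or $n-1$ edges. There is a symmetric Markov chain on $\cN$ with conductance at least $n^{-O(1)}$, each transition of which adds, deletes or exchanges one edge. Moreover, the perfect matchings of such graphs have a fully polynomial almost uniform sampler and an FPRAS.
\end{theorem}

\section{Irreducibility of the $2$- and $3$-switch Markov chains}
This section proves items (i) and (ii), and ends with an example of non-irreducibility.

\begin{theorem}\label{thm:irr}
Let $c=10^5$. The class of graphs with $\delta(G)\ge n/2+c$ is strongly $3$-switch irreducible, and the class of graphs with $\delta(G)\ge2n/3+c$ is strongly $2$-switch irreducible. In both cases $\phi$ can be taken to be linear.
\end{theorem}

We treat the two statements together. Let $(k,\gamma)$ be $(3,\frac12)$ or $(2,\frac23)$, and assume $\delta(G)\ge\gamma n+c$, so that $n>2c$. Put $t=10^4$. A path or cycle of $G$ is \emph{near-Hamiltonian} if it misses at most $t$ vertices. An \emph{arc} $pq$ of an oriented path or cycle is an edge traversed from $p$ to $q$.

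\begin{lemma}\label{lem:count}
Let $R$ be an oriented near-Hamiltonian path or cycle. Consider $j$ conditions on an arc $pq$, each of the form $p\sim v$ or $q\sim v$ for some fixed vertex $v$. Then at least $8t$ arcs of $R$ satisfy more than $\gamma j$ of the conditions.
\end{lemma}
\begin{proof}
Each condition holds for at least $\gamma n+c-t-1$ arcs. If $a$ arcs satisfy more than $\gamma j$ conditions, then $j(\gamma n+c-t-1)\le\gamma jn+aj$. Hence $a\ge c-t-1\ge8t$.
\end{proof}

Thus we can always meet two conditions out of two, and three out of four. For $k=2$ we can also meet three out of three, and five out of six.

If $A,B,D$ are disjoint nonempty paths such that $ABD$ and $ADB$ are both cycles of $G$, we say that these cycles differ by a \emph{transposition}.

\begin{lemma}\label{lem:transp}
Two near-Hamiltonian cycles that differ by a transposition are joined by at most four $k$-switches.
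\end{lemma}
\begin{proof}
A transposition is a $3$-switch, so let $k=2$. Let $a,b,d$ be the first vertices of $A,B,D$, and let $a',b',d'$ be the last ones. By Lemma~\ref{lem:count}, some arc $pq$ inside one of the three paths satisfies five of the six conditions $q\sim a,b,d$ and $p\sim a',b',d'$. The three paths play symmetric roles. We may therefore assume that $pq$ lies in $A$ and that $q\sim b$ and $p\sim b'$. Split $A=A_1A_2$ at $pq$. Then $M=A_1\rev BA_2D$ is a cycle of $G$.

From $ABD=A_1A_2BD$ we reach $M$ by two reversals. The intermediate cycle is $A_1\rev B\,\rev{A_2}D$ if $q\sim d$, and $A_1\rev{A_2}BD$ if $p\sim a'$. From $ADB=BA_1A_2D$ we also reach $M$ by two reversals. The intermediate cycle is $B\rev{A_1}A_2D$ if $q\sim a$, and $\rev{A_1}\,\rev BA_2D$ if $p\sim d'$. At most one of these four conditions fails.
\end{proof}

Let $Z$ be a near-Hamiltonian cycle. By Lemma~\ref{lem:count}, each missing vertex is adjacent to both ends of at least $8t$ edges of $Z$. A \emph{completion} of $Z$ is a Hamiltonian cycle obtained by inserting the missing vertices into distinct edges of $Z$. Any two completions are joined by at most $2t$ transpositions: choose a third completion that uses none of the edges of $Z$ used for insertion by these two, and move one vertex at a time.

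For near-Hamiltonian cycles $Z,Z'$, write $Z\approx Z'$ if their completions are joined within $\cH_G$ by $O(1)$ successive $k$-switches. In this section $O(1)$ denotes an absolute constant, and we chain the relation $\approx$ only a bounded number of times.

\begin{lemma}\label{lem:basic}
If two near-Hamiltonian cycles $Z,Z'$ differ by a $k$-switch, by a transposition, or by the insertion of one vertex into an edge, then $Z\approx Z'$.
\end{lemma}
\begin{proof}
Insert the vertices missed by both cycles into edges common to both, in the same way. In the first case the resulting completions differ by a $k$-switch. The second case follows from the first and Lemma~\ref{lem:transp}. In the third case we obtain a common completion.
\end{proof}

Let $R$ be a near-Hamiltonian path from $y$ to $x$. A \emph{link} for $R$ is a possibly empty path $L$, disjoint from $R$, such that $RL$ is a cycle. Whenever an arc $pq$ of $R$ has been chosen, we split $R=R_1R_2$ at that arc. If $p\sim x$ and $q\sim y$, we call the cycle $R_1\rev{R_2}$ the \emph{closure} of $R$ at $pq$. Closures exist by Lemma~\ref{lem:count}, and any two closures of $R$ differ by a $3$-switch. The next lemma is the main tool.

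\begin{lemma}[Replacement lemma]\label{lem:replace}
Let $R$ be a near-Hamiltonian path with a link $L$.
\begin{enumerate}[(a)]
\item $RL\approx Z$ for some closure $Z$ of $R$.
\item If $L'$ is a link for $R$ that is disjoint from $L$, then $RL\approx RL'$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $L$ is empty, then $RL$ is the closure of $R$ at its first arc, which proves (a). Suppose that $L$ is nonempty and runs from $a$ to $b$, so that $x\sim a$ and $b\sim y$. We use the following observation.
\begin{quote}
$(*)$ If $R$ has a closure at $pq$, and $q\sim a$ or $p\sim b$, then one $2$-switch turns $RL$ into that closure with $L$ inserted into one of its edges.
\end{quote}
Indeed, the result is $R_1\rev{R_2}L$ in the first case and $R_1\rev L\,\rev{R_2}$ in the second. We also prove the following statement for all $j\ge1$.
\begin{quote}
$(\mathrm D_j)$ If $Z'$ is obtained from a near-Hamiltonian cycle $Z$ by inserting a path with $j$ vertices into an edge, then $Z'\approx Z$.
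\end{quote}
Lemma~\ref{lem:basic} gives $(\mathrm D_1)$. In proving $(\mathrm D_j)$ we write $Z=R+xy$ and $Z'=RL$. Since $j\le t$, the inductions below have bounded length.

\medskip\noindent\emph{Case $k=3$.} All closures of a path are equivalent under $\approx$, so (a) holds for every closure once it holds for one, and (b) follows from (a). We prove $(\mathrm D_j)$ and (a) for links with $j$ vertices together, by induction on $j$.

First we deduce (a) from $(\mathrm D_j)$. Choose an arc $pq$ of $R$ satisfying three of the conditions $p\sim x$, $q\sim y$, $q\sim a$, $p\sim b$. If the first two hold, apply $(*)$ and $(\mathrm D_j)$. Otherwise the last two hold, and after reversing $R$ and $L$ if necessary, $p\sim x$. A $2$-switch then takes $RL$ to $R_1\rev{R_2}L$. Take a closure of $R$ at an arc $f\ne pq$, and insert $L$ into its edge $pq$ using the edges $pb$ and $aq$. This cycle contains every edge of $R_1\rev{R_2}L$ except possibly $f$, $px$ and $by$. So the two differ by a $3$-switch, and $(\mathrm D_j)$ gives (a).

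Next we prove $(\mathrm D_j)$ for $j\ge2$. Write $L=L_0b$, and let $b_0$ be the last vertex of $L_0$. Choose an arc $pq$ of $R$ with $p\sim b_0$ and $q\sim y$. The cycle $Y=R_1\rev{L_0}\,\rev{R_2}$ is a closure of the path $RL_0$, which has the one-vertex link $b$. Hence $RL\approx Y$. On the other hand, $Y$ consists of the path $R'=\rev{R_2}R_1$ and a link with $j-1$ vertices. By induction $Y$ is equivalent to a closure of $R'$. The path $R'$ has at most one edge outside $Z$, so this closure differs from $Z$ by a $3$-switch.

\medskip\noindent\emph{Case $k=2$.} To prove $(\mathrm D_j)$ for $j\ge2$, let $a_1$ be the second vertex of $L$. Choose an arc $pq$ of $R$ with $p\sim a$, $p\sim a_1$ and $q\sim b$. A transposition takes $RL$ to $R_1LR_2$. We can now delete $a$ and apply $(\mathrm D_{j-1})$.

For (a), choose an arc with $p\sim x$, $q\sim y$ and $q\sim a$, and apply $(*)$ and $(\mathrm D_j)$.

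Part (b) is an instance of $(\mathrm D_j)$ if one link is empty. Otherwise let $L'$ run from $a'$ to $b'$, and choose an arc $pq$ of $R$ satisfying five of the six conditions $p\sim x,b,b'$ and $q\sim y,a,a'$. If $p\sim x$ and $q\sim y$, then $(*)$ applies to both links, and both $RL$ and $RL'$ are equivalent to the closure at $pq$. If not, the other four conditions hold, and
\[
RL\ \approx\ R_1\rev{L'}R_2L\ \approx\ R_1\rev{L'}\,\rev{R_2}L\ \approx\ R_1\rev LR_2L'\ \approx\ RL'.
\]
The outer steps insert or remove a path, and the two inner steps are reversals.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:irr}]
By Proposition~\ref{pr:ten}(b), it suffices to prove $H\approx H'$ for Hamiltonian cycles $H,H'$ that differ by a $10$-switch. All paths and cycles to which we apply Lemma~\ref{lem:replace} will miss at most $294\cdot23+4+280<t$ vertices.

\medskip\noindent\emph{Step 1: setting aside a reservoir.} We construct disjoint sets $W_1,\dots,W_{294}$. Each has at most $23$ vertices, induces a connected subgraph, and contains a neighbour of all but at most $n/2^{12}$ vertices. While at most $t$ vertices have been used, every vertex has at least $n/2$ unused neighbours. So, for any set of vertices, some unused vertex is adjacent to at least half of it. Twelve greedy choices therefore give the required domination. Any two vertices have at least $2c$ common neighbours, so eleven further vertices make the set connected.

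Let $U$ be the set of vertices with a neighbour in every $W_i$. Then $|V\setminus U|<n/10$. The graph induced by $U\setminus\bigcup_iW_i$ has minimum degree at least $2n/5$. Among any three of its vertices, two have at least two common neighbours in it, so it contains a $4$-cycle $z_1z_2z_3z_4$. Put $W=\{z_1,\dots,z_4\}\cup\bigcup_iW_i$.

Remove the vertices of $W$ from $H$ and from $H'$ one at a time, using Lemma~\ref{lem:replace}(a) with a one-vertex link. We obtain Hamiltonian cycles $Z\approx H$ and $Z'\approx H'$ of $G-W$ that differ in $O(1)$ edges. Since $G-W$ is a Dirac graph, Proposition~\ref{pr:ten}(b) reduces our task to proving $Z\approx Z'$ when $Z\ne Z'$ are Hamiltonian cycles of $G-W$ that differ by a $10$-switch.

\medskip\noindent\emph{Step 2: connecting the reservoir to the switch.} Let $X$ be the set of ends of the edges in $E(Z)\triangle E(Z')$, so $|X|\le20$. For each $i\le14$ and $x\in X$, choose a neighbour $z_{i,x}$ of $x$ on $Z$. We require that the triples formed by $z_{i,x}$ and its two neighbours on $Z$ are pairwise disjoint and lie in $U\setminus X$. A greedy choice works, because $x$ has at least $n/2$ neighbours on $Z$ and at most $3n/10+3(20+3\cdot280)<n/2$ of them are excluded.

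Each triple is a subpath of both $Z$ and $Z'$. By Lemma~\ref{lem:replace}(b), we may replace each $z_{i,x}$, in both cycles, by the same path inside one of $W_{15},\dots,W_{294}$. We use a different set for each $z_{i,x}$, and keep the names $Z,Z'$ for the new cycles. They still differ in the same edges. The fourteen sets
\[
W_i'=W_i\cup\{z_{i,x}:x\in X\}\qquad(1\le i\le14)
\]
are connected. They are disjoint from each other, from both cycles, and from $\{z_1,\dots,z_4\}$. Any two vertices of $X\cup\{z_1,\dots,z_4\}$ can be joined through any one of them.

\medskip\noindent\emph{Step 3: carrying out the switch.} The graph $Z\cap Z'$ consists of $r\le10$ paths, possibly single vertices, whose ends lie in $X$. The cycles $Z$ and $Z'$ are two cyclic arrangements of these paths. One arrangement can be changed into the other by at most $2r$ reversals of consecutive blocks: keep one path fixed, and use two reversals to place and orient each further path.

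By Lemma~\ref{lem:replace}(b), we may replace the $r$ edges of $E(Z)\setminus E(Z')$ by links inside $r$ different sets $W_i'$. We now perform the reversals while keeping links of this form.

Suppose that the block to be reversed runs from $x'$ to $y$, and that the current cycle reads $\cdots x\,L\,x'\cdots y\,L'\,y'\cdots$ with links $L,L'$. Replace $L$ by a link $L_1z_1z_2L_2$ and $L'$ by a link $L_4z_4z_3L_3$, where $L_1,\dots,L_4$ lie in four unused sets $W_i'$. Now exchange the edges $z_1z_2,z_4z_3$ for $z_1z_4,z_2z_3$. This $2$-switch reverses the block. Finally, replace the resulting links from $x$ to $y$ and from $x'$ to $y'$ by links inside the two sets that contained $L$ and $L'$.

After the last reversal, the paths are arranged as in $Z'$. Replacing every link by the empty link gives $Z'$. Hence $Z\approx Z'$.
\end{proof}

The example in \cite{KPS} with $\delta(G)\ge2n/3-1$ shows that the second statement of Theorem~\ref{thm:irr} is tight up to the constant, and that $3$ cannot be replaced by $2$ in the first. The following example bounds the degree needed for $k=3$. The same bound for perfect matchings is in \cite{KL}.

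\begin{example}[The case $\delta(G)=n/2-1$ and $k=3$]\label{ex:four}
\upshape
Take four disjoint sets $A_1,\dots,A_4$ of size $m\ge4$. Join $A_i$ completely to $A_{i+1}$ for $i=1,2,3$, and make $A_1$ and $A_4$ cliques. Then $n=4m$ and $\delta(G)=n/2-1$.

Suppose that a Hamiltonian cycle has $j$ edges between $A_2$ and $A_3$. Counting degrees in $A_2$ and then in $A_1$ shows that it has $j/2$ edges inside $A_1$. Likewise it has $j/2$ edges inside $A_4$. So a switch that increases $j$ adds at least four edges, and $3$-switches preserve $j$.

Both $j=2$ and $j=4$ occur. To see this, cover $A_1\cup A_2$ by $j/2$ disjoint paths with ends in $A_2$, cover $A_3\cup A_4$ by $j/2$ disjoint paths with ends in $A_3$, and join the paths alternately.
\end{example}

\section{Rapid mixing for Dirac graphs}
We now turn to items (iii) and (iv).

\begin{theorem}\label{thm:mix}
Let $\mathcal G$ be a class of Dirac graphs that is strongly $k$-switch irreducible. Then the $k$-switch Markov chain is rapidly mixing on $\mathcal G$. In particular, it is rapidly mixing
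\begin{enumerate}[(a)]
\item for each fixed $k\ge4$, on all graphs with $\delta(G)\ge n/2$;
\item for $k=3$, on all graphs with $\delta(G)\ge n/2+10^5$;
\item for $k=2$, on all graphs with $\delta(G)\ge2n/3+10^5$.
\end{enumerate}
\end{theorem}

Parts (a)--(c) follow from the first assertion together with Theorems~\ref{thm:kaz} and~\ref{thm:irr}.

A \emph{cycle cover} of $G$ is a permutation $\pi$ of $V$ with $v\sim\pi(v)$ for every $v$. Let $\Omega$ be the set of cycle covers. Forgetting directions turns a cycle cover into a weak $2$-factor, and each Hamiltonian cycle arises from exactly two cycle covers.

\begin{theorem}\label{thm:count}
Every Dirac graph satisfies $|\Omega|\le n^{O(1)}|\cH_G|$, with an absolute constant in the exponent. Consequently, there is an FPRAS for $|\cH_G|$ on the class of all Dirac graphs.
\end{theorem}

For the rest of this section $G$ is a Dirac graph. We fix absolute constants $\alpha,\eta,K$, chosen in this order, with $\alpha$ and $\eta$ sufficiently small and $K$ a sufficiently large integer. In a bound that displays one of them, such as $O(\alpha n)$, the implied constant is independent of all three.

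A cycle is \emph{short} if it has fewer than $\eta n$ vertices. Let $s(\pi)$ be the number of short cycles of $\pi\in\Omega$, so that $\pi$ has at most $s(\pi)+1/\eta$ cycles. The \emph{distance} $d(\pi,\sigma)$ is the number of vertices $v$ with $\pi(v)\ne\sigma(v)$. Note that $|s(\pi)-s(\sigma)|\le d(\pi,\sigma)$.

\subsection{Removing short cycles}
Our aim here is a random local change that removes a short cycle of $\pi$, and that usually also works for any given cycle cover close to $\pi$. We need it only when $s(\pi)\ge K$, so in this subsection we assume $n\ge K$.

Call $G$ \emph{extremal} if there are sets $X,Y$, each of size at least $n/2$, with $e(X,Y)<\alpha n^2$. The sets may overlap, so this covers both nearly bipartite graphs and graphs close to two disjoint cliques.

\begin{lemma}\label{lem:structure}
If $G$ is extremal, then there are two partitions $V=X_1\cup X_2=Y_1\cup Y_2$ such that the following hold for $\{i,j\}=\{1,2\}$.
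\begin{enumerate}[(P1)]
\item The sets $X_i,Y_i$ have size $n/2+O(\alpha n)$, and all but $O(\alpha n^2)$ pairs in $X_i\times Y_i$ are adjacent.
\item Each vertex of $X_i$ has at least $n/200$ neighbours in $Y_i$, and each vertex of $Y_i$ has at least $n/200$ neighbours in $X_i$.
\item If $|X_i|>|Y_i|$, then each vertex of $X_i$ has at most $n/100$ neighbours in $Y_j$, and each vertex of $Y_j$ has at most $n/100$ neighbours in $X_i$.
\end{enumerate}
\end{lemma}
\begin{proof}
Start with sets $X_1,Y_2$ of size $\lceil n/2\rceil$ such that $e(X_1,Y_2)<\alpha n^2$, and let $X_2,Y_1$ be their complements. The minimum degree gives $e(X_i,Y_i)\ge|X_i||Y_i|-\alpha n^2$ for $i=1,2$. Hence only $O(\alpha n)$ vertices of $X_i$ have fewer than $n/4$ neighbours in $Y_i$. Each of them has more than $n/4$ neighbours in $Y_j$, and we move it to $X_j$. At the same time, we treat the vertices of $Y_i$ in the corresponding way.

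Then, as long as $|X_i|>|Y_i|$ and some vertex violates (P3), move that vertex from $X_i$ to $X_j$, or from $Y_j$ to $Y_i$. Each move decreases $|X_i|-|Y_i|$ by one. There are thus $O(\alpha n)$ moves in total, and (P1) and (P2) hold at the end.
\end{proof}

If $G$ is extremal, fix these partitions. For $\pi\in\Omega$ and $i,j\in\{1,2\}$, put
\[
T_{ij}=\{x\in X_i:\pi(x)\in Y_j\}.
\]
The vertices of $T_{12}\cup T_{21}$ are \emph{crossing} for $\pi$, and $\rho(\pi)$ denotes their number. For $i\ne j$ we have
\begin{equation}\label{eq:balance}
|T_{ij}|-|T_{ji}|=|X_i|-|Y_i|.
\end{equation}
If $G$ is not extremal, no vertex is crossing.

A \emph{move} $m$ is a tuple of vertices together with one of the following shapes. When its entries are distinct, it defines the permutation $\tau=\tau_m$ shown in cycle notation.
\begin{enumerate}[(A)]
\item $\tau=(u\ x_1\ x_2)$ or $\tau=(u\ x_1\ x_2\ x_3)$;
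\item $\tau=(u\ x_1\ x_2\ v\ x_3\ x_4)$;
\item $\tau=(u\ x_1\ x_2\ v\ v'\ x_3\ x_4)(y\ x_5\ x_6)$.
\end{enumerate}
The entries $x_i$ are called \emph{free}, and $g$ denotes their number. The move changes $\sigma$ into $\sigma\tau$, where $\sigma\tau(z)=\sigma(\tau(z))$. Thus $d(\sigma,\sigma\tau)\le10$. Two vertices are \emph{far} in $\sigma$ if neither is reached from the other by fewer than $\eta n$ applications of $\sigma$.

\begin{definition}\label{def:adm}
\upshape
A move $m$ is \emph{admissible} for $\sigma\in\Omega$ if the following hold.
\begin{itemize}
\item Its entries are distinct and $\sigma\tau\in\Omega$.
\item The vertex $u$ lies on a short cycle of $\sigma$ that contains no other entry.
\item Each free entry is far in $\sigma$ from all other entries.
\item In shapes (B) and (C), the vertex $\sigma^{-1}(u)$ is crossing for $\sigma$.
\item In shape (C), $\sigma(y)=v$.
\end{itemize}
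If $\ell$ is the length of the cycle through $u$, the \emph{weight} $w(\sigma,m)$ is
\[
\frac1{\ell n^g},\qquad\frac1{\ell\rho(\sigma)n^4},\qquad\frac1{\ell\rho(\sigma)n^7}
\]
for shapes (A), (B) and (C), respectively.
\end{definition}

\begin{lemma}\label{lem:weight}
\begin{enumerate}[(a)]
\item If $m$ is admissible for $\sigma$, then $s(\sigma\tau)<s(\sigma)$.
\item For each $\sigma'\in\Omega$, the pairs $(\sigma,m)$ with $m$ admissible for $\sigma$ and $\sigma\tau_m=\sigma'$ have total weight $O(\ln n)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Cut the cycles of $\sigma$ after each entry. The affected cycles fall into \emph{pieces}, each running from $\sigma(a)$ to $b$, where $a,b$ are consecutive entries on a cycle. Here $a=b$ if the cycle contains only one entry. Call a piece free if $a$ or $b$ is free. A free piece either has at least $\eta n$ vertices or is an entire cycle of $\sigma$ through a free entry.

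In $\sigma\tau$, the piece ending at $b$ is followed by the piece starting at $\sigma(\tau(b))$. One of $b$ and $\tau(b)$ is free, except when $b=v$ in shape (C). In that case the piece is the single vertex $v=\sigma(y)$, and it is preceded by the free piece ending at $x_6$. So every new cycle contains a free piece.

Each new short cycle therefore contains all vertices of an old short cycle through a free entry. These old cycles are distinct, and they are all destroyed. The short cycle through $u$ is also destroyed and is not one of them. This proves (a).

(b) Fix the shape, the value of $g$, and the length $\ell$. The move determines $\sigma=\sigma'\tau^{-1}$, so we count moves. Since $u$ is the only entry on its cycle, the free entry $\tau^{-1}(u)$ equals $(\sigma')^{-\ell}(u)$. It is thus determined by $u$, and there are at most $n^g$ moves of shape (A).

In shapes (B) and (C), the vertex $\sigma^{-1}(u)$ is not an entry. It therefore equals $(\sigma')^{-1}(u)$ and is crossing for $\sigma'$. This leaves at most $\rho(\sigma')$ choices for $u$, and so at most $\rho(\sigma')n^4$ moves of shape (B). In shape (C) we also have $v=\sigma'(x_6)$, which leaves at most $\rho(\sigma')n^7$ moves. In both shapes $\rho(\sigma)\ge1$, so $\rho(\sigma')\le\rho(\sigma)+10\le11\rho(\sigma)$.

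The total weight for the given $\ell$ is thus $O(1/\ell)$. Summing over $\ell$ proves (b).
\end{proof}

\begin{lemma}\label{lem:random}
For each $\pi\in\Omega$ with $s(\pi)\ge K$, there is a probability distribution $\mu_\pi$ on moves with the following property. For every $\sigma\in\Omega$ with $d(\sigma,\pi)\le10$, a move $m$ drawn from $\mu_\pi$ is, with probability at least $0.9$, admissible for $\sigma$ and such that
\begin{equation}\label{eq:prob}
\mu_\pi(m)=O\big(w(\sigma,m)/s(\sigma)\big).
\end{equation}
\end{lemma}
\begin{proof}
Write $s=s(\pi)$ and $\rho=\rho(\pi)$. Define a digraph on $V$ by putting $a\to b$ if $a\sim\pi(b)$. All its in-degrees and out-degrees are at least $n/2$. If the entries of a move are distinct and the cycles of $\tau$ are closed walks in this digraph, then $\pi\tau\in\Omega$.

Choose a short cycle $C$ of $\pi$ uniformly, and let $\ell$ be its length. Choose $u$ uniformly among the vertices of $C$ that are non-crossing or have a crossing predecessor. There are at least $\ell/2$ such vertices, since every other vertex of $C$ has a non-crossing predecessor.

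We next choose the shape and the remaining non-free entries. In every case there will be at least $\alpha n^g$ choices of the free entries that turn the cycles of $\tau$ into closed walks. We take one of these uniformly.

\medskip\noindent\emph{Case 1: $G$ is not extremal.} Use shape (A) with $g=2$. The number of walks $u\to x_1\to x_2\to u$ is
\[
e\big(\pi^{-1}(N(u)),\ \pi(N(\pi(u)))\big)\ge\alpha n^2.
\]

\noindent\emph{Case 2: $G$ is extremal and $\rho>n/400$.} By \eqref{eq:balance} and (P1), both $T_{12}$ and $T_{21}$ have at least $n/1000$ vertices. Some class $T_{ab}$ contains at least $n/8$ out-neighbours of $u$, and some class $T_{a'b'}$ contains at least $n/8$ in-neighbours. If $b'=a$, then (P1) gives at least $(1/64-O(\alpha))n^2$ walks $u\to x_1\to x_2\to u$. Otherwise we pass through the class $T_{b'a}$, and (P1) gives at least $(1/64000-O(\alpha))n^3$ walks $u\to x_1\to x_2\to x_3\to u$. Use shape (A) with the corresponding $g$.

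\medskip\noindent\emph{Case 3: $G$ is extremal and $\rho\le n/400$.} Suppose that $a\in X_i$ and $\pi(b)\in Y_i$. By (P2), the class $T_{ii}$ contains at least $n/400$ out-neighbours of $a$ and at least $n/400$ in-neighbours of $b$. So by (P1),
\begin{equation}\label{eq:leg}
\text{there are at least $10^{-6}n^2$ walks }a\to x\to x'\to b.
\end{equation}
If $u$ is non-crossing, use shape (A) with $g=2$ and apply \eqref{eq:leg} with $a=b=u$.

Now let $u\in T_{ij}$ with $i\ne j$. By the choice of $u$, its predecessor is crossing. If $|T_{ji}|\ge\rho/3$, use shape (B) with $v$ uniform in $T_{ji}$. Apply \eqref{eq:leg} from $u$ to $v$ and from $v$ to $u$.

If $|T_{ji}|<\rho/3$, then $\Delta=|X_i|-|Y_i|$ exceeds $\rho/3$ by \eqref{eq:balance}. Since $|Y_i|+|X_j|=n-\Delta$, one of $Y_i,X_j$ has size at most $(n-\Delta)/2$. So either every vertex of $X_i$ has at least $\Delta/2$ neighbours in $Y_j$, or every vertex of $Y_j$ has at least $\Delta/2$ neighbours in $X_i$. By (P1), there are at least $0.08\rho n$ pairs $(v,v')$ with
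\[
v\in X_i,\qquad\pi(v')\in Y_j,\qquad v\to v'.
\]
By (P3), at most $0.03\rho n$ of these pairs have one of $v$, $v'$, $\pi^{-1}(v)$ crossing. Choose $(v,v')$ uniformly among the remaining pairs, of which there are at least $\rho n/20$. Put $y=\pi^{-1}(v)$ and use shape (C).

Here $v\in T_{ii}$, $v'\in T_{jj}$, and $y$ is non-crossing. Thus \eqref{eq:leg} applies from $u$ to $v$, from $v'$ to $u$, and from $y$ to itself. The vertices $v,v',y$ are distinct. In particular, $y=v'$ would give $v\sim\pi(y)=v$.

\medskip This defines $\mu_\pi$. Fix $\sigma$, and let $F$ be the set of at most ten vertices on which $\sigma$ and $\pi$ disagree. We bound the probabilities of four bad events.
\begin{itemize}
\item \emph{The cycle $C$ meets $F$.} This has probability at most $10/s$.
\item \emph{One of $v,v',y$ lies in $F$.} These entries are present only if $u$ is crossing, which has probability at most $\rho/s$. Given $u$, each of them takes any fixed value with probability at most $20/\rho$. So this event has probability $O(1/K)$.
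\item \emph{One of $v,v',y$ lies on $C$.} The distribution of these entries depends only on whether $u\in T_{12}$ or $u\in T_{21}$. For each of the two distributions, the probabilities of meeting the $s$ short cycles sum to at most three. So this event has probability at most $6/s$.
\item \emph{Some free entry lies in $F$ or is not far in $\sigma$ from another entry.} Given the non-free entries, this excludes $O(\eta n^g)$ of the at least $\alpha n^g$ choices. So it has probability $O(\eta/\alpha)$.
\end{itemize}
By the choice of constants, with probability at least $0.9$ none of these events occurs. Then the entries are distinct, $u$ is the only entry on $C$, and $\sigma$ agrees with $\pi$ on $C$ and on all entries. Hence $m$ is admissible for $\sigma$.

Finally, $\mu_\pi(m)$ is at most $2/(s\ell\alpha n^g)$ times $1$, $3/\rho$ or $20/(\rho n)$, according to the shape. We have $s(\sigma)\le2s$, and in shapes (B) and (C) also $\rho(\sigma)\le11\rho$. This gives \eqref{eq:prob}.
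\end{proof}

\subsection{From cycle covers to Hamiltonian cycles}
Call a move \emph{good} for $(\pi,\sigma)$ if it is admissible for $\sigma$ and satisfies \eqref{eq:prob}. Call $\sigma$ \emph{low} if $s(\sigma)<K+10$.

\begin{lemma}[Descent lemma]\label{lem:descent}
Let $\cB\subseteq\Omega$. Suppose that for each $\sigma\in\cB$ that is not low, there is $\pi\in\Omega$ with $d(\pi,\sigma)\le10$ such that
\[
\mu_\pi\{m:\ m\text{ is good for }(\pi,\sigma)\text{ and }\sigma\tau_m\in\cB\}\ge1/3.
\]
Then $|\cB|$ is at most $n^{O(1)}$ times the number of low members of $\cB$.
\end{lemma}
\begin{proof}
Let $b_j$ be the number of $\sigma\in\cB$ with $s(\sigma)=j$, and let $j\ge K+10$. By \eqref{eq:prob}, for each such $\sigma$ the admissible moves that lead into $\cB$ have total weight at least a positive constant times $j$. Each of them leads to a cycle cover with between $j-10$ and $j-1$ short cycles. Summing over $\sigma$ and using Lemma~\ref{lem:weight}(b), we get
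\[
b_j\le\frac{O(\ln n)}j\,(b_{j-1}+\dots+b_{j-10})\le\frac\Lambda j\max_{i<j}b_i
\]
for some $\Lambda=O(\ln n)$. Now
\[
\prod_{j\ge1}\max\{1,\Lambda/j\}=\frac{\Lambda^{\lfloor\Lambda\rfloor}}{\lfloor\Lambda\rfloor!}\le e^\Lambda=n^{O(1)}.
\]
Hence every $b_j$ is at most $n^{O(1)}\max_{i<K+10}b_i$, and the lemma follows.
\end{proof}

A low cycle cover has $O(1)$ cycles. By Proposition~\ref{pr:ten}(a), its weak $2$-factor differs in $O(1)$ edges from a Hamiltonian cycle. Conversely, a given Hamiltonian cycle is within $O(1)$ edges of only $n^{O(1)}$ low cycle covers, since there are $n^{O(1)}$ choices for the weak $2$-factor and $O(1)$ ways to orient it.

\begin{proof}[Proof of Theorem \ref{thm:count}]
By Lemma~\ref{lem:random} with $\pi=\sigma$, the descent lemma applies to $\cB=\Omega$. There are at most $n^{O(1)}|\cH_G|$ low cycle covers, so $|\Omega|\le n^{O(1)}|\cH_G|$.

Let $B$ be the bipartite graph on two copies of $V$ in which $x$ on the left is joined to $y$ on the right when $x\sim y$. Its perfect matchings are the elements of $\Omega$. By Theorem~\ref{thm:js}, we can approximate $|\Omega|$ and sample almost uniformly from $\Omega$. The proportion of cycle covers that consist of a single cycle is $2|\cH_G|/|\Omega|\ge n^{-O(1)}$. Polynomially many samples therefore estimate it to the required relative accuracy, and multiplying the two estimates gives an FPRAS.
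\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mix}]
Implied constants may now depend on $k$ and $\phi$. Let $G\in\mathcal G$, and let $\cS\subseteq\cH_G$ satisfy $0<|\cS|\le|\cH_G|/2$. Let $q$ be the number of pairs $(H,H')$ with $H\in\cS$ and $H'\in\cH_G\setminus\cS$ that differ by a $k$-switch. Each such transition has probability at least $1/(2kn^{4k})$. It therefore suffices to show that $|\cS|\le n^{O(1)}q$.

\medskip\noindent\emph{Step 1: extending the cut.} We colour $\Omega$ red and blue by induction on $s(\pi)$. If $s(\pi)<K$, fix a Hamiltonian cycle within $O(1)$ edges of $\pi$, taking the cycle of $\pi$ itself when there is only one. Colour $\pi$ red if this Hamiltonian cycle lies in $\cS$, and blue otherwise.

If $s(\pi)\ge K$, a move drawn from $\mu_\pi$ is admissible for $\pi$ with probability at least $0.9$. By Lemma~\ref{lem:weight}(a), it then leads to a cycle cover that has already been coloured. Give $\pi$ the majority colour, so that
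\begin{equation}\label{eq:majority}
\mu_\pi\{m:\ m\text{ is admissible for }\pi\text{, and }\pi\tau_m\text{ has the colour of }\pi\}\ge0.45.
\end{equation}
Each colour is used at least $|\cS|$ times. Let $\cB$ be the set of cycle covers within distance $10$ of a cycle cover of the other colour.

\medskip\noindent\emph{Step 2: $|\cS|\le n^{O(1)}|\cB|$.} Let $B$ be the bipartite graph from the previous proof, and let $\cN$ be as in Theorem~\ref{thm:js}. Consider $M\in\cN$ with unmatched vertices $x$ on the left and $y$ on the right. If $x\sim y$, we can add the edge $xy$. Otherwise $x$ and $y$ each have neighbours on at least $n/2$ of the $n-1$ edges of $M$, so $M$ has an augmenting path of length three.

We can thus assign to each $M\in\cN$ a perfect matching $\psi(M)\in\Omega$ with $|M\triangle\psi(M)|\le3$, where $\psi(M)=M$ if $M$ is perfect. Give $M$ the colour of $\psi(M)$. By Theorem~\ref{thm:js}, at least $n^{-O(1)}|\cS|$ transitions $(M,M')$ join different colours. For each of them $d(\psi(M),\psi(M'))\le4$, so $\psi(M)\in\cB$. Each member of $\cB$ arises in this way from at most $n^{O(1)}$ transitions.

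\medskip\noindent\emph{Step 3: the descent lemma applies to $\cB$.} Let $\sigma\in\cB$ have $s(\sigma)\ge K+10$. Choose $\pi$ of the other colour with $d(\pi,\sigma)\le10$, so that $s(\pi)\ge K$. By \eqref{eq:majority} and Lemma~\ref{lem:random}, with probability at least $0.35$ a move drawn from $\mu_\pi$ is good for $(\pi,\sigma)$, is admissible for $\pi$, and preserves the colour of $\pi$.

For such a move, $\sigma$ and $\pi\tau$ have different colours. Both are within distance $10$ of $\sigma\tau$, because $d(\sigma\tau,\pi\tau)=d(\sigma,\pi)$. Whichever colour $\sigma\tau$ has, it therefore lies in $\cB$.

\medskip\noindent\emph{Step 4: $\cB$ has at most $n^{O(1)}q$ low members.} Let $\sigma\in\cB$ be low, and choose $\pi$ of the other colour with $d(\pi,\sigma)\le10$. Both have fewer than $K+20$ short cycles. By \eqref{eq:majority}, at most twenty colour-preserving moves take each of them to a cycle cover with fewer than $K$ short cycles. Hence there are $H\in\cS$ and $H'\in\cH_G\setminus\cS$, both within $O(1)$ edges of $\sigma$.

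By strong irreducibility, $H$ and $H'$ are joined by $O(1)$ successive $k$-switches. One of these switches leaves $\cS$, and it starts at a Hamiltonian cycle within $O(1)$ edges of $\sigma$. Each of the $q$ switches leaving $\cS$ arises in this way from at most $n^{O(1)}$ low cycle covers.

\medskip Steps 2--4 and Lemma~\ref{lem:descent} give $|\cS|\le n^{O(1)}|\cB|\le n^{O(1)}q$, as required.
\end{proof}

\subsection{Remarks on the degree conditions}
For fixed $k$, the condition in Theorem~\ref{thm:mix}(a) can be lowered by at most a constant. Indeed, \cite{KPS} constructs graphs with $\delta(G)\ge(n-3k-4)/2$ on which the $k$-switch chain is not irreducible. In Theorem~\ref{thm:count}, the bound $n/2$ cannot be replaced by $(\frac12-\varepsilon)n$ unless $\mathrm{NP}=\mathrm{RP}$, because an FPRAS decides whether $\cH_G$ is empty.

The additive constant in Theorem~\ref{thm:mix}(b) comes only from Theorem~\ref{thm:irr}. A proof that all Dirac graphs are strongly $3$-switch irreducible would remove it. The exponents in our polynomial bounds are very large, and the true order of the mixing time is not determined here.

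\appendix
\section{Switches of size ten in Dirac graphs}\label{app}

\begin{proof}[Proof of Proposition \ref{pr:ten}]
Fix a Hamiltonian cycle $H'$, which exists by Dirac's theorem. The \emph{score} of a multigraph on $V$ is the number of edges of $H'$ that appear in it. Suppose that we add a new edge of $H'$ at a vertex of degree two. Then one of the two old edges at that vertex can be deleted without lowering the score, because $H'$ has only two edges there.

A \emph{near-factor} is a spanning disjoint union of one path, possibly a single vertex, and some cycles, possibly of length two. We use two operations.

\medskip\noindent\emph{Closing.} Take a near-factor with $j$ cycles. Orient its path from $y$ to $x$, and orient each cycle. Of the $n-1$ arcs $pq$, at least $n/2$ have $p\sim x$ and at least $n/2$ have $q\sim y$. Replace an arc that has both properties by $px$ and $qy$. The result is a weak $2$-factor with at most $j+1$ cycles, and the score drops by at most one.

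\medskip\noindent\emph{Merging.} Take a weak $2$-factor with $j\ge2$ cycles. Add an edge $vw$ of $H'$ that joins two of them. Delete an old edge at $v$ and an old edge at $w$ without lowering the score. We obtain a near-factor with $j-2$ cycles and a higher score. Closing it gives a weak $2$-factor with at most $j-1$ cycles. In total we have deleted at most three edges, and the score has not dropped. Repeated merging proves (a).

\medskip For (b), let $H\ne H'$, and delete an edge of $H$ that is not in $H'$. This gives a near-factor. In any near-factor, an end $x$ of the path lies in a missing edge $xz$ of $H'$, and we add this edge. If $z$ is the other end of the path, we obtain a weak $2$-factor. Otherwise we delete an old edge at $z$ without lowering the score, and obtain a near-factor with at most one more cycle. In both cases the score rises by one.

Perform this step twice, stopping if a weak $2$-factor appears, and close the near-factor if none does. We now have a weak $2$-factor with at most three cycles and a higher score than $H$, and we have deleted at most four edges. At most two merges turn it into a Hamiltonian cycle. This cycle differs from $H$ by a $10$-switch and shares more edges with $H'$ than $H$ does. Iterating proves (b).
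\end{proof}

\end{document}
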